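\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SC}{\mathrm{SC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\uIns}{u-Ins}
\DeclareMathOperator{\RSK}{RSK}
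\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Exact law and large deviations for Schensted insertion]
{Exact law and large deviations\\ for Schensted row insertion\\ into random tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schensted row insertion of a number $z$ into a tableau creates a new box in one
of its corners. We study the probability of each corner when the tableau is
uniformly random with a prescribed shape. As a function of $z$, this probability
turns out to be proportional to the density of a \emph{linear} statistic of a
random tableau, the difference of two adjacent diagonal sums. For every shape
with $n$ boxes, every corner and every fixed $z\in(0,1)$, we determine its
logarithm up to an error $O(\log^2 n)$. The answer is an integral of the
\emph{dilogarithm} of the Cauchy transform of Kerov's transition measure. As
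applications we prove large deviation principles, with explicit rate functions,
for the new box in the Robinson--Schensted--Knuth algorithm with random input
and for the whole \emph{jeu de taquin path} of the Plancherel-random infinite
tableau.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

The combinatorial background can be found in \cite{Ful,Sag}.

\subsubsection{Young diagrams and tableaux}

We identify a Young diagram $\lambda$ with the sequence
$\lambda_1\ge\lambda_2\ge\cdots$ of its row lengths. The box in row $i$ and
column $j$ has the Russian coordinates $u=j-i$ and $v=i+j-1$. In these
coordinates the boundary of $\lambda$ is the graph of a $1$-Lipschitz function
$\omega_\lambda$, the \emph{profile}. The $u$-coordinates of the boxes which can
be added to $\lambda$ are its \emph{concave corners}, and those of the removable
boxes are its \emph{convex corners}.

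A \emph{Poissonized tableau} of shape $\lambda$ is a filling of $\lambda$ by
numbers from $[0,1]$ which increase along rows and columns. Such fillings form a
convex polytope. A \emph{random Poissonized tableau} of shape $\lambda$ is a
uniformly distributed point of this polytope.

\subsubsection{Row insertion and the RSK algorithm}

To insert a number $z$ into a tableau $T$, one puts it in place of the leftmost
larger entry of the first row. The displaced entry is inserted into the second
row by the same rule, and so on, until some number finds no larger entry and
occupies a new box at the end of its row. We write $\uIns(T;z)$ for the
$u$-coordinate of this box.

Inserting $w_1,\dots,w_n$ successively into the empty tableau gives the
\emph{insertion tableau} $P(w_1,\dots,w_n)$, whose shape we denote by
$\RSK(w_1,\dots,w_n)$. The \emph{recording tableau} numbers the boxes in the
order of their creation. Throughout the paper $w_1,w_2,\dots$ are independent
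and uniformly distributed on $[0,1]$.

\subsubsection{The jeu de taquin path}

The recording tableau of the infinite sequence $w_1,w_2,\dots$ almost surely
fills the whole quadrant. Its \emph{jeu de taquin path} $q_0,q_1,\dots$ starts
at the box containing $1$. From each box it moves to the next box of the same
row or of the same column, whichever has the smaller entry.

\subsection{The threshold}

The function $z\mapsto\uIns(T;z)$ is weakly increasing. Following Marciniak and
\'Sniady \cite{MS24}, we encode it by the \emph{threshold}
\[ F_T(u)=\inf\{z\in[0,1]:\uIns(T;z)>u\},\qquad \inf\emptyset=1. \]
It is constant between consecutive concave corners, so it suffices to study it
at the convex corners. If $x$ is a convex corner of a diagram $\nu$ and $T$ is a
random Poissonized tableau of shape $\nu$, we put
\[ Z_{\nu,x}=F_T(x),\qquad \tau_{\nu,x}(t)=\E\, e^{tZ_{\nu,x}}. \]

\subsection{RSK algorithm and randomness}

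\subsubsection{Laws of large numbers}

Romik and \'Sniady \cite{RS15} proved that the box created by inserting $z$ into
$P(w_1,\dots,w_n)$ has an asymptotically deterministic position on the scale
$\sqrt n$. They deduced that the jeu de taquin path is asymptotically a straight
line, whose random direction determines $w_1$, and that RSK is an isomorphism of
dynamical systems. They also identified this path with the trajectory of a
second class particle. Later work concerns bumping routes \cite{RS16}, sliding
paths in square tableaux \cite{MaS} and the forest of all jeu de taquin paths
\cite{RS26}.

\subsubsection{Fluctuations}

Marciniak and \'Sniady \cite{MS24} expressed the cumulants of the threshold as
sums over non-crossing alternating trees. In \cite{MS23} they used this to prove
Gaussian fluctuations of the new box, under assumptions on the transition
measures of the diagrams.

\subsubsection{From fluctuations to large deviations}

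For the \emph{shape} $\RSK(w_1,\dots,w_n)$, probabilities of atypical behavior
have long been understood \cite{LS,VK,Sep,DeZ}. We know of no corresponding
result for the position of the new box or for the jeu de taquin path. The
cumulant expansion does not provide one, because it converges only for small
values of the Laplace parameter.

\subsection{Problem statement and paper overview}

The relation between the inserted number and the new box is the main problem of
\cite{MS23}. We consider it in its most detailed form.

\begin{problem}\label{prob}
Let $T$ be a random Poissonized tableau of an arbitrary shape $\lambda$. For a
number $z\in(0,1)$ and a concave corner $x$ of $\lambda$, typical or not, what
is the probability that $\uIns(T;z)=x$?
\end{problem}

Theorem~\ref{thm:law} gives an exact description of this probability. Our main
result, Theorem~\ref{thm:main}, evaluates it up to a factor
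$\exp O(\log^2|\lambda|)$, with no assumption on the diagram. The paper is
organized as follows.
\begin{itemize}
\item Section~\ref{sec:def} recalls the transition measure and introduces its
dilogarithmic transform.
\item Section~\ref{sec:main} states the results for arbitrary shapes.
\item Sections~\ref{sec:box} and~\ref{sec:jdt} apply them to prove the large
deviation principles which accompany the two laws of large numbers of
\cite{RS15}.
\item Sections~\ref{sec:law}--\ref{sec:last} contain the proofs of the theorems
of Section~\ref{sec:main}. They do not use the applications.
\end{itemize}

\section{Additional definitions}\label{sec:def}

\subsection{Plancherel growth process and the transition measure}

Let $H_\lambda$ be the product of the hook lengths of $\lambda$. If $\lambda$
has at most $N$ rows and $l_i=\lambda_i-i+N$, then
\begin{equation}\label{eq:hook}
\frac1{H_\lambda}=\frac{\prod_{i<j\le N}(l_i-l_j)}{\prod_{i\le N}l_i!}
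=\det\left[\frac1{(\lambda_i-i+j)!}\right]_{i,j\le N}.
\end{equation}
This is also the volume of the polytope of Poissonized tableaux of shape
$\lambda$.

The diagrams $\lambda^{(n)}=\RSK(w_1,\dots,w_n)$ form a Markov chain, the
\emph{Plancherel growth process}. Given $\lambda^{(1)},\dots,\lambda^{(n)}$, the
tableau $P(w_1,\dots,w_n)$ is a random Poissonized tableau of shape
$\lambda^{(n)}$; see \cite[Lemma~5.1 and its proof]{MS24}. If $\nu$ is $\lambda$
with a box added in the concave corner $x$, the transition from $\lambda$ to
$\nu$ has probability
\begin{equation}\label{eq:mu}
\mu_\lambda(x)=\frac{H_\lambda}{H_\nu}\ge\frac1{|\lambda|+1}.
\end{equation}
The inequality says that $\nu$ has at least as many standard tableaux as
$\lambda$. The probability measure $\mu_\lambda$ is Kerov's \emph{transition
measure} \cite{Ker}.

For a probability measure $\mu$ on $\R$ let
$\G_\mu(\zeta)=\int(\zeta-y)^{-1}\dd\mu(y)$ be its Cauchy transform, and let
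$\dil_a\mu$ be its image under multiplication by $a$. In subscripts we
abbreviate $\mu_\lambda$ to $\lambda$. Kerov's product formula reads
\begin{equation}\label{eq:G}
\G_\lambda(\zeta)=\frac1{\zeta+N}\prod_{i=1}^N
\frac{\zeta-\lambda_i+i}{\zeta-\lambda_i+i-1}
=\frac1\zeta\exp\int\frac{\omega_\lambda(y)-|y|}{2(\zeta-y)^2}\dd y.
\end{equation}
In particular, removing a box with $u$-coordinate $c$ multiplies
$\G_\lambda(\zeta)$ by $1-(\zeta-c)^{-2}$.

\subsection{The limit shape}

By \cite{LS,VK}, the profile of $\lambda^{(n)}$, shrunk by the factor $\sqrt n$,
converges in probability to the function $\Omega$ given by $\Omega(u)=|u|$ for
$|u|\ge2$ and
\[ \Omega(2\cos\varphi)=\tfrac2\pi\big((\pi-2\varphi)\cos\varphi+2\sin\varphi\big),
\qquad 0\le\varphi\le\pi. \]
The measure associated with $\Omega$ by the last expression in \eqref{eq:G} is
the semicircle law $\SC$ on $[-2,2]$, see \cite{Ker}. We need the following
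standard strengthening.

\begin{lemma}\label{lem:conc}
For each $\epsilon>0$ there is $c>0$ such that for large $n$ the following holds
with probability at least $1-e^{-cn}$. The rescaled profile of $\lambda^{(n)}$
is uniformly within $\epsilon$ of $\Omega$, and
$\dil_{1/\sqrt n}\mu_{\lambda^{(n)}}$ is within $\epsilon$ of $\SC$ in the
L\'evy metric.
\end{lemma}

\begin{proof}
By Greene's theorem, changing one $w_j$ changes the sum of the first $k$ rows by
at most $1$. By McDiarmid's inequality \cite{McD}, with probability at least
$1-2ne^{-2\delta^2n}$ all these sums are within $\delta n$ of their means. The
means divided by $n$ approach, uniformly in $k$, the corresponding areas in the
limit shape.

The rest is deterministic. The normalized sums are concave functions of
$k/\sqrt n$. If they converge to their counterpart for $\Omega$, then the
rescaled row lengths converge almost everywhere, and in $L^1$ by Scheff\'e's
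lemma. The profiles, being Lipschitz, then converge uniformly, and the
transition measures converge weakly by \eqref{eq:G}.
\end{proof}

\subsection{The spectral shift function}

For a function $d\colon\R\to[0,1]$ with integral $s<\infty$ put
\[ \Phi_d(\zeta)=\int\frac{d(y)}{\zeta-y}\dd y,\qquad \zeta=u+\ii\eta,\quad\eta>0. \]
The integral of $d(y)/|\zeta-y|$ is largest when $d$ is the indicator of an
interval centered at $u$. Therefore
\begin{equation}\label{eq:Phi}
|\Phi_d(u+\ii\eta)|\le\min\big\{s/\eta,\ 2\log(1+s/\eta)\big\}.
\end{equation}
Since $\int_0^\infty a(a^2+\eta^2)^{-1}\dd\eta=\frac\pi2\operatorname{sgn}a$, we
also have
\begin{equation}\label{eq:left}
\int_{-\infty}^u d(y)\dd y=\frac s2+\frac1\pi\int_0^\infty\Re\Phi_d(u+\ii\eta)\dd\eta,
\end{equation}
and $\int_0^\infty|\Re\Phi_d(u+\ii\eta)|\dd\eta\le\pi s/2$.

For a probability measure $\mu$ and $s>0$, the function $1+s\G_\mu$ maps the
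upper half-plane to the lower one. By the exponential representation of such
functions, there is $d_s\colon\R\to[0,1]$ with integral $s$ such that
\begin{equation}\label{eq:shift}
\log(1+s\G_\mu)=\Phi_{d_s}.
\end{equation}
This is Krein's \emph{spectral shift function} of a rank one perturbation
\cite{Sim}.

\subsection{The dilogarithmic transform}

Let $\Li_2(w)=-\int_0^1\log(1-sw)\,s^{-1}\dd s$ be the dilogarithm. For
$u,t\in\R$ and $z\in(0,1)$ we define
\begin{align}
\label{eq:Lambda}
\Lambda_{\mu,u}(t)&=\frac t2-\frac1\pi\int_0^\infty
\Re\Li_2\big(-t\,\G_\mu(u+\ii\eta)\big)\dd\eta,\\
I_{\mu,u}(z)&=\sup_{t\in\R}\big(tz-\Lambda_{\mu,u}(t)\big).
\end{align}
By \eqref{eq:left}, \eqref{eq:shift} and Fubini's theorem, for $t\ge0$ the
integral converges absolutely and
\begin{equation}\label{eq:Lambda2}
\Lambda_{\mu,u}(t)=\int_0^t\bigg(\int_{-\infty}^ud_s(y)\dd y\bigg)\frac{\dd s}s\in[0,t].
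\end{equation}
Directly from the definition, for $a>0$,
\begin{equation}\label{eq:sym}
\Lambda_{\mu,u}(-t)=\Lambda_{\dil_{-1}\mu,-u}(t)-t,\qquad
\Lambda_{\dil_a\mu,au}(at)=a\Lambda_{\mu,u}(t).
\end{equation}
Hence $|\Lambda_{\mu,u}(t)|\le|t|$ and $I_{\dil_a\mu,au}=aI_{\mu,u}$.

\begin{lemma}\label{lem:cont}
The functions $\Lambda_{\mu,u}(t)$ and $I_{\mu,u}(z)$ are finite and jointly
continuous in all their arguments, with the weak topology for $\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the probability measure $s^{-1}d_s(y)\dd y$ depends
continuously on $\mu$, and it has no atoms. So \eqref{eq:Lambda2},
\eqref{eq:sym} and dominated convergence give the claim for $\Lambda$. For the
point mass $\delta_0$ we have $d_s=\one_{[-s,0]}$. Thus, as $t\to+\infty$,
\[ \Lambda_{\mu,u}(t)/t=\Lambda_{\dil_{1/t}\mu,u/t}(1)\to\Lambda_{\delta_0,0}(1)=1, \]
and likewise $\Lambda_{\mu,u}(-t)/t\to0$, uniformly for $(\mu,u)$ in a compact
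set. For $(\mu,u,z)$ in a compact set, the supremum which defines $I$ can
therefore be restricted to a fixed bounded interval.
\end{proof}

\section{The main results}\label{sec:main}

In this section $\lambda$ is an arbitrary Young diagram with $n\ge0$ boxes, $T$
is a random Poissonized tableau of shape $\lambda$, and $x$ is a concave corner
of $\lambda$. We denote by $\nu$ the diagram $\lambda$ with a box added in this
corner, so that $x$ is a convex corner of $\nu$.

\subsection{The probability of a corner}

\begin{theorem}[The main result]\label{thm:main}
There is an absolute constant $C$ such that for all $\lambda$, all concave
corners $x$ and all $z\in(0,1)$,
\[ \left|\log\frac{\Pro\big(\uIns(T;z)=x\big)}{\mu_\lambda(x)}+I_{\lambda,x}(z)\right|
\le C\log^2\frac{n+1}{\min(z,1-z)}. \]
\end{theorem}

By \eqref{eq:sym}, the natural order of the main term $I_{\lambda,x}(z)$ is
$\sqrt n$.

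\begin{example}
For the rectangle with $p$ rows and $q$ columns and the corner $x=q$, the
probability in question is the distribution function of the law
$\operatorname{Beta}(q,p)$. Accordingly $I_{\lambda,q}(z)$ vanishes for
$z\ge\frac q{p+q}$, and for smaller $z$ it equals
\[ q\log\frac q{(p+q)z}+p\log\frac p{(p+q)(1-z)}. \]
\end{example}

Theorem~\ref{thm:main} will be deduced from the next two theorems.

\subsection{The exact law of the threshold}

For a tableau $T'$ let $D_c(T')$ be the sum of its entries in the boxes with
$u$-coordinate $c$.

\begin{theorem}\label{thm:law}
The function
\begin{equation}\label{eq:f}
f(z)=\frac{\Pro\big(\uIns(T;z)=x\big)}{\mu_\lambda(x)},\qquad 0<z<1,
\end{equation}
is the density of the threshold $Z_{\nu,x}$. If $T'$ is a random Poissonized
tableau of shape $\nu$, then
\begin{equation}\label{eq:law}
Z_{\nu,x}\overset{d}{=}D_x(T')-D_{x+1}(T').
\end{equation}
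In particular, $f$ is log-concave.
\end{theorem}

\begin{example}
Let $\nu=(2,1)$ and $x=-1$, and let $T'$ have the first row $(a,b)$ and the
second row $(c)$. The threshold equals $a$ if $c<b$, and $b$ otherwise, while
the right-hand side of \eqref{eq:law} is $c-a$. Both have the density
$\frac32(1-z^2)$. Thus \eqref{eq:law} holds only in distribution.
\end{example}

Log-concavity turns the cumulant bound of \cite{MS24} into a limit theorem for
individual corners.

\begin{corollary}[Local limit theorem]
Let $m$ and $\sigma^2$ be the mean and the variance of $Z_{\nu,x}$, and let
$g=\sum_y\mu_\nu(y)/(1+|x-y|)$. Along any sequence of pairs $(\lambda,x)$ for
which $g^2/\sigma^3\to0$, uniformly in $z\in(0,1)$,
\[ \Pro\big(\uIns(T;z)=x\big)=\frac{\mu_\lambda(x)}{\sigma\sqrt{2\pi}}
\left(e^{-(z-m)^2/(2\sigma^2)}+o(1)\right). \]
\end{corollary}

\begin{proof}
By \cite[Corollary~3.4]{MS24}, the $k$-th cumulant of $Z_{\nu,x}$ is at most
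$(k-1)!\,g^{k-1}$ in absolute value. As $\sigma\le1$, this is $o(\sigma^k)$ for
$k\ge3$, so $(Z_{\nu,x}-m)/\sigma$ is asymptotically standard Gaussian.
Log-concave densities which converge weakly to a continuous density converge
uniformly \cite[Proposition~2]{CS}.
\end{proof}

\subsection{The Laplace transform of the threshold}

\begin{theorem}\label{thm:laplace}
There is an absolute constant $C$ such that for every diagram $\nu$, every
convex corner $x$ of $\nu$ and every $t\in\R$,
\[ \big|\log\tau_{\nu,x}(t)-\Lambda_{\nu,x}(t)\big|\le C\log^2(2+|t|). \]
\end{theorem}

The error does not depend on the diagram, not even through its size. We do not
claim that the exponent $2$ is optimal. An error of this size is too large to
decide the conjectures of \cite{MS23}, which concern the Gaussian scale.

\subsection{Sketch of the proofs}

\subsubsection{Strips and paths}

Our point of departure is \cite[Lemma~5.2(a)]{MS24}, which builds on the Pieri
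growth of \cite{RS15}. It shows that $\tau_{\nu,x}(t)$ is a sum over the
vertical strips added to $\nu$ on one side of $x$. The right-hand side of
\eqref{eq:law} is the time for which the site $x$ is vacant in a system of
non-intersecting paths. We write both Laplace transforms as determinants, which
differ by row and column operations. Identities of a similar flavor are known in
last passage percolation \cite{Dau}.

\subsubsection{A random strip as a rank one perturbation}

If the strip may grow on both sides of $x$, it defines a random rational
function with mean exactly $1+t\G_\nu$ and with an explicit variance. The
residue computation behind this is related to the loop equations of
\cite{Hua,GH}. It follows that the boxes of the strip are distributed
approximately according to the spectral shift function. The error need not be
small for each value of $t$, but its integral over $t$ is small for every
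diagram.

\subsubsection{Restoring the constraint}

The boxes of the strip are positively correlated. The strip confined to one side
of $x$ is therefore squeezed between two unconstrained strips, added to two
almost identical diagrams.

\section{Application: large deviations of the new box}\label{sec:box}

Theorem~\ref{thm:main}, Lemma~\ref{lem:cont} and \eqref{eq:mu} immediately give
the following.

\begin{corollary}\label{cor:general}
Let $T_n$ be a random Poissonized tableau whose shape $\lambda_n$ has $n$ boxes,
and let $x_n$ be a concave corner of this shape. If
$\dil_{1/\sqrt n}\mu_{\lambda_n}\to\mu$ weakly and $x_n/\sqrt n\to u$, then for
each $z\in(0,1)$
\[ \lim_{n\to\infty}\frac1{\sqrt n}\log\Pro\big(\uIns(T_n;z)=x_n\big)=-I_{\mu,u}(z). \]
\end{corollary}

We turn to RSK with random input. Put $R(u)=0$ for $|u|\le2$ and
\[ R(u)=2|u|\operatorname{arccosh}(|u|/2)-2\sqrt{u^2-4}\qquad\text{for }|u|>2. \]
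By \cite{Sep,DeZ}, for $u>2$ the first row of $\lambda^{(n)}$ is longer than
$u\sqrt n$ with probability $\exp\big(-\sqrt n\,(R(u)+o(1))\big)$. The same
holds for the first column.

\begin{theorem}[Large deviations of the new box]\label{thm:box}
For each $z\in(0,1)$, the random variables
$n^{-1/2}\uIns\big(P(w_1,\dots,w_n);z\big)$ satisfy the large deviation
principle on $\R$ with speed $\sqrt n$ and good rate function
\[ u\mapsto I_{\SC,u}(z)+R(u). \]
\end{theorem}

\begin{proof}
Let $U$ be the $u$-coordinate of the box $\lambda^{(n+1)}/\lambda^{(n)}$. We
first note that $U/\sqrt n$ satisfies the large deviation principle with rate
$R$. The upper bound holds because $|U|$ is at most the length of the first row
or of the first column. The lower bound outside $[-2,2]$ holds because, by
\eqref{eq:mu}, each of the two extreme corners is chosen with conditional
probability at least $1/(n+1)$. Inside $[-2,2]$ it holds because $U/\sqrt n$
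converges in law to $\SC$.

Let $f$ be the function \eqref{eq:f} for the random pair $(\lambda^{(n)},U)$.
For any set $A\subseteq\R$,
\[ \Pro\big(\uIns(P(w_1,\dots,w_n);z)\in A\big)=\E\big[\one_{U\in A}\,f(z)\big]. \]
We always have $f(z)\le n+1$, which gives exponential tightness. Fix
$\epsilon,b>0$. By Theorem~\ref{thm:main} and Lemmas~\ref{lem:conc}
and~\ref{lem:cont}, outside an event of probability $e^{-cn}$,
\[ \big|n^{-1/2}\log f(z)+I_{\SC,U/\sqrt n}(z)\big|\le\epsilon
\qquad\text{whenever }|U|\le b\sqrt n. \]
Since $I_{\SC,u}(z)$ is continuous in $u$, this gives the required upper and
lower bounds for short intervals. With exponential tightness they imply the
theorem.
\end{proof}

In the bulk the integral \eqref{eq:Lambda} can be evaluated.

\begin{proposition}\label{prop:SC}
Let $u=2\cos\varphi$ with $0<\varphi<\pi$, let $t\ne0$ and put
$\psi=\arg(1+te^{\ii\varphi})\in(\varphi-\pi,\varphi)$. Then
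$\Lambda=\Lambda_{\SC,u}(t)$ satisfies
\begin{align}
\label{eq:SC1}
\pi\Lambda&=-u\Im\Li_2(-te^{\ii\varphi})+(t-t^{-1})\psi+t(\pi-\varphi)\\
\nonumber&\qquad+\big(1-2\log|1+te^{\ii\varphi}|\big)\sin\varphi,\\
\label{eq:SC2}
\pi t\,\partial_t\Lambda&=(u+t+t^{-1})\psi+t(\pi-\varphi)-\sin\varphi,\\
\label{eq:SC3}
\pi\,\partial_u\Lambda&=-\Im\Li_2(-te^{\ii\varphi}).
\end{align}
\end{proposition}

\begin{proof}
The function $g=\G_{\SC}(\zeta)$ satisfies $\zeta=g+g^{-1}$ and tends to
$e^{-\ii\varphi}$ as $\zeta\to u$ from above. By \eqref{eq:Lambda},
\[ \pi t\,\partial_t\Lambda=\frac{\pi t}2+\Im\int_u^{u+\ii\infty}\log(1+tg)\dd\zeta. \]
The integrand has the primitive $(\zeta+t+t^{-1})\log(1+tg)-g-t\log g$, whose
imaginary part tends to $\pi t/2$ at $u+\ii\infty$. This gives \eqref{eq:SC2}.
The right-hand side of \eqref{eq:SC1} tends to $0$ as $t\to0$, and its
derivative in $t$ agrees with \eqref{eq:SC2}. Differentiating it in $u$ gives
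\eqref{eq:SC3}.
\end{proof}

\section{Application: large deviations of the jeu de taquin path}\label{sec:jdt}

\subsection{The Lagrangian}

Every point of the open cone $|u|<v$ can be written uniquely as
\[ (u,v)=\varrho\cdot\big(2\cos\varphi,\ \Omega(2\cos\varphi)\big),
\qquad\varrho>0,\quad0<\varphi<\pi. \]
This defines smooth functions $\varrho(u,v)$ and $\varphi(u,v)$. For a parameter
$a\in\R$ put $\psi=\arg(1+ae^{\ii\varphi})$ and
\begin{equation}\label{eq:Hp}
\begin{aligned}
\Ham&=\frac12\left(\frac{(\cos\varphi+a^{-1})\,\psi}{\sin\varphi}
+\log|1+ae^{\ii\varphi}|-1\right),\\
p&=-\frac1\pi\Im\Li_2(-ae^{\ii\varphi})+\Big(1-\frac{2\varphi}\pi\Big)\Ham.
\end{aligned}
\end{equation}
Both functions extend analytically to $a=0$, where they vanish.

\begin{lemma}\label{lem:L}
Formulas \eqref{eq:Hp} define a smooth function $\Ham(\varphi,p)$ on
$(0,\pi)\times\R$, and $\partial_p\Ham(\varphi,\cdot)$ is an increasing
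diffeomorphism of $\R$ onto $(-1,1)$. The Legendre transform
\[ L(\varphi,V)=\sup_{p\in\R}\big(pV-\Ham(\varphi,p)\big) \]
is finite, nonnegative and continuous on $(0,\pi)\times[-1,1]$. Moreover,
$L(\varphi(u,v),V)=0$ if and only if $V=u/v$.
\end{lemma}

\begin{proof}
As $a$ runs over $\R$, the angle $\psi$ increases from $\varphi-\pi$ to
$\varphi$, and
\[ \chi:=\cot\varphi+\psi^{-1}-\cot\psi \]
increases from $-1/(\pi-\varphi)$ to $1/\varphi$, both with positive derivative.
Differentiating \eqref{eq:Hp} and using $1/(a\sin\varphi)=\cot\psi-\cot\varphi$,
we get
\[ a\,\partial_a\Ham=\frac{\psi\chi}2,\qquad
a\,\partial_ap=\frac\psi{2\pi}\big(2+(\pi-2\varphi)\chi\big). \]
Thus $\partial_ap>0$, and $|a|\,\partial_ap\to\frac12$ as $|a|\to\infty$. So
$a\mapsto p$ is a diffeomorphism of $\R$, and
\begin{equation}\label{eq:V}
V:=\partial_p\Ham=\frac{\pi\chi}{2+(\pi-2\varphi)\chi}
\end{equation}
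increases from $-1$ to $1$. At $a=0$ we have $\chi=\cot\varphi$, which gives
$V=u/v$. This is the unique zero of $L$.

Finally, $L=\int_0^\psi p\,\partial_\psi V\dd\psi$. Locally uniformly in
$\varphi$, the derivative $\partial_\psi V$ is bounded, and
$p=O(\log(2+|a|))$ with $a=\sin\psi/\sin(\varphi-\psi)$. The singularities at
the endpoints are therefore logarithmic, and $L$ extends continuously to
$V=\pm1$. The extension equals the Legendre transform, because the latter is
convex and lower semicontinuous in $V$.
\end{proof}

\subsection{The large deviation principle}

Let $\Gamma$ be the compact space of $1$-Lipschitz functions
$\gamma\colon[0,1]\to\R$ with $\gamma(0)=0$, with the uniform norm. Let $c_k$ be
the $u$-coordinate of the box $q_k$ of the jeu de taquin path. Define
$\gamma_N\in\Gamma$ by $\gamma_N(k/N)=c_k/N$ and linear interpolation. By
\cite[Theorem~1.1]{RS15}, $\gamma_N$ converges almost surely to a linear
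function, and the law of its slope has full support in $[-1,1]$.

\begin{theorem}[Large deviations of the jeu de taquin path]\label{thm:jdt}
The paths $\gamma_N$ satisfy the large deviation principle on $\Gamma$ with
speed $N$ and good rate function
\[ \mathcal S(\gamma)=\int_{\{v\in(0,1]\,:\,|\gamma(v)|<v\}}
L\big(\varphi(\gamma(v),v),\,\gamma'(v)\big)\dd v. \]
\end{theorem}

\begin{remark}
The rate vanishes exactly on the linear paths. In parametric form $L=pV-\Ham$,
with $p$, $\Ham$ and $V$ given by \eqref{eq:Hp} and \eqref{eq:V}. Letting
$a\to+\infty$ shows that a long run along a single row costs
\[ L(\varphi,1)=\frac\varphi\pi(1-\varphi\cot\varphi) \]
per step. On the diagonal this is $1/2$.
\end{remark}

\subsection{A family of martingales}

Let $m_k$ be the entry of the recording tableau in the box $q_k$. It is a
stopping time for the Plancherel growth process. Let $\mathcal F_k$ be the
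$\sigma$-algebra generated by this process up to the time $m_k$.

\begin{lemma}\label{lem:mart}
For each $t\in\R$ we have
\[ M_k(t):=\tau_{\lambda^{(m_k)},c_k}(t)=\E\big[e^{t(1-w_1)}\bigm|\mathcal F_k\big]. \]
\end{lemma}

\begin{proof}
Fix $m$ and let $j$ be the last box of the path which lies in $\lambda^{(m)}$.
By Sch\"utzenberger's theorem \cite[Section~3.9]{Sag},
\[ j=\RSK(w_1,\dots,w_m)/\RSK(w_2,\dots,w_m). \]
So $w_1$ is recovered from $P(w_1,\dots,w_m)$ by reverse column insertion from
$j$. Consequently, the conditional law of $w_1$ given
$\lambda^{(1)},\dots,\lambda^{(m)}$ depends only on $(\lambda^{(m)},j)$.

Reversing a word and replacing each letter $w$ by $1-w$ preserves its RSK shape.
Hence $(1-w_1,\lambda^{(m)},j)$ has the same law as
$(w_m,\lambda^{(m)},\lambda^{(m)}/\lambda^{(m-1)})$. In the latter triple, the
conditional density of $w_m$ given the other two entries is \eqref{eq:f}. By
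Theorem~\ref{thm:law}, it is the density of the threshold. This proves the
formula at deterministic times, and hence at the stopping times $m_k$.
\end{proof}

These martingales determine the Laplace transform of a short piece of the path.
Write $\mathbf y_k=(c_k/N,k/N)$.

\begin{lemma}\label{lem:block}
Let $\mathcal K$ be a compact subset of the open cone and let $p_*>0$. There is
a constant $C$ with the following property. For every sufficiently small $h>0$
and all large $N$ there are events $\mathcal A_k\in\mathcal F_k$ of probability
at least $1-\exp(-N^{3/2})$ such that, on
$\mathcal A_k\cap\{\mathbf y_k\in\mathcal K\}$,
\[ \Big|\log\E\big[e^{p(c_{k+\ell}-c_k)}\bigm|\mathcal F_k\big]
-\ell\,\Ham(\varphi(\mathbf y_k),p)\Big|\le Ch^2N \]
for all $|p|\le p_*$ and $0\le\ell\le2hN$.
\end{lemma}

\begin{proof}
Consider the smooth function
$W_\theta(u,v)=\varrho\,\Lambda_{\SC,u/\varrho}(\theta/\varrho)$, where
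$\varrho=\varrho(u,v)$. With $a=\theta/\varrho$, Proposition~\ref{prop:SC} and
the formula for $\Omega$ give
\begin{align*}
\mathrm dW_\theta&=-\frac1\pi\Im\Li_2(-ae^{\ii\varphi})\dd u
-\frac{4\sin\varphi}\pi\,\Ham\dd\varrho,\\
\mathrm dv&=\Big(1-\frac{2\varphi}\pi\Big)\dd u+\frac{4\sin\varphi}\pi\dd\varrho.
\end{align*}
Therefore $\mathrm dW_\theta=p\dd u-\Ham\dd v$. By Lemma~\ref{lem:L} there is
$\theta_*$ such that, at every point of $\mathcal K$, each value $|p|\le p_*$ is
attained for some $|\theta|\le\theta_*$.

Let $\mathcal K'$ be a compact neighborhood of $\mathcal K$ in the cone. Let
$\mathcal B$ be the event that
\[ |\log M_j(N\theta)-NW_\theta(\mathbf y_j)|>h^2N \]
for some $|\theta|\le\theta_*$ and some $j$ with $\mathbf y_j\in\mathcal K'$. We
claim that $\Pro(\mathcal B)\le e^{-cN^2}$ for some $c=c(h)>0$ and large $N$.
Apply Lemma~\ref{lem:conc} with a small $\epsilon$ to all $\lambda^{(m)}$ with
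$m/N^2$ between $\frac12\min_{\mathcal K'}\varrho^2$ and
$2\max_{\mathcal K'}\varrho^2$. If all these diagrams satisfy its conclusion and
$\mathbf y_j\in\mathcal K'$, then $\sqrt{m_j}/N$ is close to
$\varrho(\mathbf y_j)$, and $\dil_{1/N}\mu_{\lambda^{(m_j)}}$ is close to
$\dil_{\varrho(\mathbf y_j)}\SC$. Theorem~\ref{thm:laplace}, \eqref{eq:sym} and
Lemma~\ref{lem:cont} then exclude $\mathcal B$, which proves the claim.

Put $\mathcal A_k=\{\Pro(\mathcal B\mid\mathcal F_k)\le\exp(-N^{3/2})\}$. This
event has the required probability by Markov's inequality. Suppose that it holds
and that $\mathbf y_k\in\mathcal K$, and choose $\theta$ corresponding to $p$ at
$\mathbf y_k$. Outside $\mathcal B$, Taylor's formula gives
\[ \frac{M_{k+\ell}(N\theta)}{M_k(N\theta)}
=e^{O(h^2N)}\exp\big(p(c_{k+\ell}-c_k)-\ell\,\Ham(\varphi(\mathbf y_k),p)\big). \]
The left-hand side has conditional mean $1$ by Lemma~\ref{lem:mart}. Both this
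ratio and the last exponential are always at most $e^{O(N)}$, so $\mathcal B$
contributes at most $\exp(O(N)-N^{3/2})$ to their conditional means.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jdt}}

What remains is the usual exponential change of measure. Since $\Gamma$ is
compact, by \cite[Theorem~4.1.11]{DZ} it suffices to show that both the upper
and the lower limit of
\begin{equation}\label{eq:tube}
N^{-1}\log\Pro\big(\|\gamma_N-\gamma\|<\epsilon\big)
\end{equation}
as $N\to\infty$ tend to $-\mathcal S(\gamma)$ as $\epsilon\to0$. Let $v_*$ be
the largest $v$ with $|\gamma(v)|=v$. Then $\gamma$ is linear on $[0,v_*]$ and
lies in the open cone afterwards.

For $v_0\in(v_*,1)$ let $\mathcal K$ be a compact neighborhood, inside the cone,
of the graph of $\gamma$ over $[v_0,1]$. Divide $[v_0,1]$ by points
$v_i=v_0+ih$ and put
\[ k_i=\lfloor v_iN\rfloor,\qquad\ell_i=k_{i+1}-k_i,\qquad
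\Delta_i=c_{k_{i+1}}-c_{k_i}. \]
If the variables $p_i\in[-p_*,p_*]$ are $\mathcal F_{k_i}$-measurable, then
\[ \Xi=\prod_i\frac{e^{p_i\Delta_i}}{\E[e^{p_i\Delta_i}\mid\mathcal F_{k_i}]} \]
satisfies $\E[\Xi\mid\mathcal F_{k_0}]=1$ and $\Xi\le e^{2p_*N}$. The constants
below do not depend on $h$, $\epsilon$ or $N$.

\medskip

\emph{The upper bound.} There is nothing to prove if $v_*=1$. Otherwise take
$p_i=p(v_i)$ for a $C^1$ function $p$ on $[v_0,1]$. If
$\|\gamma_N-\gamma\|<\epsilon$ and all $\mathcal A_{k_i}$ hold, then
Lemma~\ref{lem:block} and summation by parts give, for large $N$,
\[ N^{-1}\log\Xi\ge\int_{v_0}^1\big(p\gamma'-\Ham(\varphi(\gamma(v),v),p)\big)\dd v
-O(\epsilon+h). \]
By Markov's inequality, the iterated upper limit of \eqref{eq:tube} is at most
minus this integral. By bounded convergence the same is true for every bounded
measurable $p$. Choose $p(v)$ to maximize the integrand over $[-p_*,p_*]$, and
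let $p_*\to\infty$ and $v_0\downarrow v_*$. Monotone convergence gives the bound
$-\mathcal S(\gamma)$.

\medskip

\emph{The lower bound.} Suppose first that $\gamma$ is linear on $[0,v_0]$, of
class $C^1$ on $[v_0,1]$, and $\sup|\gamma'|<1$. The event $\mathcal E$ that
$|\gamma_N-\gamma|<\epsilon/2$ on $[0,k_0/N]$ has probability bounded away from
$0$, by the theorem of Romik and \'Sniady. Call an index $i$ \emph{regular} if
$\mathcal A_{k_i}$ holds and $\mathbf y_{k_i}\in\mathcal K$. For regular $i$
define $p_i$ by
\[ \partial_p\Ham(\varphi(\mathbf y_{k_i}),p_i)=\gamma'(v_i), \]
and otherwise put $p_i=0$. Take $p_*$ so large that always $|p_i|\le p_*-1$.

Let $\mathbb Q$ have the density $\Xi$ with respect to
$\Pro(\,\cdot\mid\mathcal E)$. Since $\Xi\le e^{2p_*N}$, all $\mathcal A_{k_i}$
hold with $\mathbb Q$-probability tending to $1$. For regular $i$,
Lemma~\ref{lem:block} applied to $p_i$ and $p_i\pm\sqrt h$ gives
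\[ \E_{\mathbb Q}\Big[\exp\big(\pm\sqrt h\,(\Delta_i-\ell_i\gamma'(v_i))\big)
\Bigm|\mathcal F_{k_i}\Big]\le e^{C'h^2N}. \]
So, with $\mathbb Q$-probability tending to $1$, every regular $i$ satisfies
\[ |\Delta_i-\ell_i\gamma'(v_i)|\le(C'+1)h^{3/2}N. \]
These errors add up to $O(\sqrt hN)$. If $h$ is small in terms of $\epsilon$,
induction on $i$ shows that then all indices are regular and
$\|\gamma_N-\gamma\|<\epsilon$. On the same event
\[ \log\Xi\le\sum_i\ell_i\,L\big(\varphi(\mathbf y_{k_i}),\gamma'(v_i)\big)+O(\sqrt hN)
\le N\big(\mathcal S(\gamma)+O(\epsilon)\big). \]
Hence the lower limit of \eqref{eq:tube} is at least
$-\mathcal S(\gamma)-O(\epsilon)$. As \eqref{eq:tube} increases with $\epsilon$,
the error term can be dropped.

It remains to approximate a general $\gamma$ by such paths with an arbitrarily
small increase of $\mathcal S$. If $v_*=1$, linear paths will do. Otherwise take
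$v_0$ slightly larger than $v_*$ and replace $\gamma$ on $[0,v_0]$ by its chord,
which has zero cost. On $[v_0,1]$ approximate $\gamma'$ in $L^1$ by continuous
functions with values in $(-1,1)$. The integrals over $[v_0,1]$ converge,
because $L$ is continuous up to $V=\pm1$. \qed

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

We return to the notation of Section~\ref{sec:main}. Let $r$ be the row of the
box $\nu/\lambda$, so that $x=\nu_r-r$ and $\nu_r>\nu_{r+1}$, and write
$Z=Z_{\nu,x}$.

\subsection{Vertical and horizontal strips}

We recall the argument of \cite[Lemma~5.2(a)]{MS24}. Insert $w_1,\dots,w_k$ into
an independent random Poissonized tableau of shape $\nu$. The shapes follow the
Plancherel growth process started at $\nu$; let $U_1,\dots,U_k$ be the
$u$-coordinates of the new boxes. By the Row Bumping Lemma
\cite[Section~1.1]{Ful}, $w_i>w_{i+1}$ implies $U_i>U_{i+1}$, and $w_i<w_{i+1}$
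implies $U_i<U_{i+1}$. Therefore
\begin{gather}
\label{eq:total}
\Pro(U_1>\dots>U_k)=1/k!,\\
\label{eq:mom}
\Pro(x\ge U_1>\dots>U_k)=\Pro(Z>w_1>\dots>w_k)=\E Z^k/k!,
\end{gather}
and in the same way $\Pro(x<U_1<\dots<U_k)=\E(1-Z)^k/k!$.

Decreasing sequences of boxes correspond to \emph{vertical strips} $\rho/\nu$,
which have at most one box in each row. Increasing sequences correspond to
\emph{horizontal strips}, which have at most one box in each column. By
\eqref{eq:mu}, each such sequence has probability $H_\nu/H_\rho$. Hence
\begin{align}
\label{eq:vert}
\E\,e^{tZ}&=\sum_{\substack{\rho/\nu\text{ vertical strip}\\ \text{in rows }r+1,r+2,\dots}}
t^{|\rho/\nu|}\,\frac{H_\nu}{H_\rho},\\
\label{eq:hor}
\E\,e^{t(1-Z)}&=\sum_{\substack{\rho/\nu\text{ horizontal strip}\\ \text{in rows }1,\dots,r}}
t^{|\rho/\nu|}\,\frac{H_\nu}{H_\rho}.
\end{align}
Passing to the transposed diagram $\nu'$ exchanges the two sums, so
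\begin{equation}\label{eq:transpose}
1-Z_{\nu,x}\overset d=Z_{\nu',-x}.
\end{equation}

Now start the process at $\lambda$ instead of $\nu$, and consider the event
$x=U_1>\dots>U_{k+1}$. Conditioning on $w_1$ shows that its probability is
$\int_0^1\frac{z^k}{k!}\Pro(\uIns(T;z)=x)\dd z$. By the Markov property and
\eqref{eq:mom}, it also equals $\mu_\lambda(x)\,\E Z^k/k!$. Thus the function
$f$ from \eqref{eq:f} has the moments of $Z$, and so it is a density of $Z$.

The relative order of the entries of $T$ is independent of the set of these
entries, which is an i.i.d.\ uniform sample. Conditioning on the number of
entries below $z$, we see that
\begin{equation}\label{eq:Bern}
f(z)=\sum_{k=0}^n\beta_k\,z^k(1-z)^{n-k}\qquad\text{with all }\beta_k\ge0.
\end{equation}
In particular $f$ is continuous and positive on $(0,1)$.

\subsection{Non-intersecting paths}

Let $N$ be the number of rows of $\nu$ and put $b_i=\nu_i-i$. Then $b_r=x$, and
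$b_i\le x-2$ for $i>r$. We regard the $i$-th row of $T'$ as the list of jump
times of a particle which moves by unit steps from $-i$ to $b_i$ during the time
interval $[0,1]$. The columns of $T'$ increase exactly when the particles do not
meet.

Let $O$ be the total time for which the site $x$ is occupied. A particle arrives
at $x$ at an entry of the diagonal $x$, unless it starts there. It leaves at an
entry of the diagonal $x+1$, except for the $r$-th particle, which stays until
time $1$. Thus
\[ O=1-\big(D_x(T')-D_{x+1}(T')\big), \]
and we have to show that $\E e^{tO}$ equals \eqref{eq:hor}.

For integers $m$ put $e(m)=1/m!$, which is $0$ for $m<0$, and
\[ \tilde e(m)=\sum_{j\ge0}t^je(m+j),\qquad\text{so that}\qquad
\tilde e(m)-t\,\tilde e(m+1)=e(m). \]
Give a single path from $a$ to $b$ the weight $e^{to}$, where $o$ is its time at
$x$, and integrate over its jump times. If $a\le x\le b$, the integral of
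$o^j/j!$ is the Dirichlet integral $e(b-a+j)$. The total weight is therefore
\[ k(a,b)=\begin{cases}\tilde e(b-a)&\text{if }a\le x\le b,\\
e(b-a)&\text{otherwise.}\end{cases} \]
The Karlin--McGregor theorem \cite{KM} gives
\begin{equation}\label{eq:KM}
H_\nu^{-1}\,\E e^{tO}=\det\big[k(a,b_i)\big],
\end{equation}
with rows $i=1,\dots,N$ and columns $a=-1,\dots,-N$. Indeed, for $t\le0$ this is
the theorem for Poisson walks killed at the rate $|t|$ at $x$, and both sides
are entire in $t$.

\subsection{Two reductions of one matrix}

Consider the matrix
\[ A_{i,a}=\begin{cases}\tilde e(b_i-a)&\text{if }i\le r,\\
e(b_i-a)&\text{if }i>r.\end{cases} \]
Its columns $a\le x$ agree with those in \eqref{eq:KM}. From each column $a>x$
subtract $t$ times the original column $a-1$, which exists because $x>-N$. In
the rows $i\le r$ this produces $e(b_i-a)$, and in the rows $i>r$ both columns
vanish. We obtain the matrix in \eqref{eq:KM}, so $\E e^{tO}=H_\nu\det A$.

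Starting again from $A$, subtract from each row $i=2,\dots,r$ the original row
$i-1$ multiplied by $t^{b_{i-1}-b_i}$. The entries of the row $i\le r$ are then
\[ \sum_{0\le j\le\nu_{i-1}-\nu_i}t^je(b_i+j-a),\qquad\text{where }\nu_0=\infty. \]
By multilinearity and \eqref{eq:hook}, $H_\nu\det A$ is the sum \eqref{eq:hor}.
This proves \eqref{eq:law}.

A nonconstant linear function of a uniformly distributed point of a convex body
has a log-concave density \cite{Pre}. Hence $f$ is log-concave. \qed

\section{The random vertical strip}\label{sec:strip}

From now on $C$ denotes an absolute constant which may change from line to line.
Let $\kappa$ be any diagram and $s>0$. By \eqref{eq:total},
\[ \Pro_{\kappa,s}(\rho)=e^{-s}s^{|\rho/\kappa|}\,\frac{H_\kappa}{H_\rho} \]
is a probability measure on the diagrams $\rho$ for which $\rho/\kappa$ is a
vertical strip, and $k=|\rho/\kappa|$ has the Poisson law with mean $s$. Let $d$
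be the indicator of the union of the intervals $[c-1,c]$, where $c$ runs over
the $u$-coordinates of the boxes of the strip. Its integral is $k$. Put
\[ X(\zeta)=\exp\Phi_d(\zeta)=\prod_c\frac{\zeta-c+1}{\zeta-c}. \]

\subsection{The first two moments}

\begin{lemma}\label{lem:moments}
For $\zeta=u+\ii\eta$ with $\eta>0$,
\[ \E_{\kappa,s}X(\zeta)=1+s\G_\kappa(\zeta),\qquad
\E_{\kappa,s}\big|X(\zeta)-1-s\G_\kappa(\zeta)\big|^2=\frac{s\,|\Im\G_\kappa(\zeta)|}\eta. \]
\end{lemma}

\begin{proof}
Fix $k$, let $N$ exceed the number of rows of $\kappa$ by at least $k+2$, and
put $l_i=\kappa_i-i+N$. For $S\subseteq\{1,\dots,N\}$ define
\begin{gather*}
W_l(S)=\prod_{i<j}\frac{l_i+\one_S(i)-l_j-\one_S(j)}{l_i-l_j}\ \prod_{i\in S}\frac1{l_i+1},\\
X_S(\zeta)=\prod_{i\in S}\frac{\zeta-l_i}{\zeta-l_i-1},\qquad
G_l(\zeta)=\frac1\zeta\prod_{i=1}^N\frac{\zeta-l_i}{\zeta-l_i-1}.
\end{gather*}
By \eqref{eq:hook}, $W_l(S)=H_\kappa/H_\rho$ if adding a box to each row in $S$
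gives a diagram $\rho$, and otherwise $W_l(S)=0$. Up to the shift of the
variable by $N$, the functions $X_S$ and $G_l$ are $X$ and $\G_\kappa$. In
particular
\[ \sum_{|S|=k}W_l(S)=\frac1{k!},\qquad G_l(\zeta)=\sum_i\frac{W_l(\{i\})}{\zeta-l_i-1}. \]

Let $l^i$ be the sequence $l$ with $l_i$ deleted. For $i\in S$, the quotient
$W_l(S)/W_{l^i}(S\setminus i)$ consists of $1/(l_i+1)$ and the factors
$(l_i+1-l_j)/(l_i-l_j)$ with $j\notin S$. The residue of $X_S$ at $l_i+1$
supplies the same factors for $j\in S\setminus i$. Therefore
\begin{equation}\label{eq:res}
\Res_{\zeta=l_i+1}W_l(S)X_S(\zeta)=W_l(\{i\})\,W_{l^i}(S\setminus i).
\end{equation}
If $W_l(\{i\})\ne0$, then $l^i$ encodes a diagram with $N-1$ rows, at least
$k+1$ of which are empty, so our formulas apply to it with $k-1$ in place of
$k$. A rational function with simple poles is determined by its residues and its
value at infinity. With the convention $1/m!=0$ for $m<0$, we get
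\begin{equation}\label{eq:first}
\sum_{|S|=k}W_l(S)X_S(\zeta)=\frac1{k!}+\frac{G_l(\zeta)}{(k-1)!}.
\end{equation}

Next consider $\sum_{|S|=k}W_l(S)X_S(\zeta)X_S(\xi)$ as a function of $\zeta$.
By \eqref{eq:res} and by \eqref{eq:first} for $l^i$, its residue at $l_i+1$ is
$W_l(\{i\})$ times
\[ \frac{\xi-l_i}{\xi-l_i-1}\left(\frac1{(k-1)!}+\frac{G_{l^i}(\xi)}{(k-2)!}\right)
=\frac{1+(\xi-l_i-1)^{-1}}{(k-1)!}+\frac{G_l(\xi)}{(k-2)!}. \]
Its value at infinity is \eqref{eq:first} evaluated at $\xi$. We undo the shift,
multiply by $e^{-s}s^k$ and sum over $k$. This gives the formula for the mean,
and
\[ \E_{\kappa,s}X(\zeta)X(\xi)=\big(1+s\G_\kappa(\zeta)\big)\big(1+s\G_\kappa(\xi)\big)
+s\int\frac{\dd\mu_\kappa(y)}{(\zeta-y)(\xi-y)}. \]
It remains to take $\xi=\bar\zeta$.
\end{proof}

\subsection{The mean position of the strip}

We will twice use the elementary bound
\begin{equation}\label{eq:small}
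\int_0^2\!\int_0^t\log(1+s/\eta)\,\frac{\dd s}s\dd\eta\le C\log^2t\qquad(t\ge2).
\end{equation}
It holds because the inner integral is at most $C\log^2(2+t/\eta)$.

\begin{proposition}\label{prop:mean}
For every diagram $\kappa$, every $u\in\R$ and every $t\ge2$,
\[ \left|\int_0^t\E_{\kappa,s}\bigg[\int_{-\infty}^ud(y)\dd y\bigg]\frac{\dd s}s
-\Lambda_{\kappa,u}(t)\right|\le C\log^2t. \]
\end{proposition}

\begin{proof}
Let $d_s$ be the spectral shift function of $\mu_\kappa$. At the point
$u+\ii\eta$ put
\[ G=\G_\kappa,\qquad\Psi=\Phi_d-\Phi_{d_s},\qquad Y=e^\Psi-1=\frac X{1+sG}-1. \]
Since $\E_{\kappa,s}k=s$, by \eqref{eq:left} and \eqref{eq:Lambda2} it suffices
to bound
\begin{equation}\label{eq:goal}
\int_0^\infty\!\int_0^t\big|\E_{\kappa,s}\Re\Psi\big|\,\frac{\dd s}s\dd\eta.
\end{equation}
By \eqref{eq:Phi},
\begin{equation}\label{eq:Psi}
|\Psi|\le\min\big\{(k+s)/\eta,\ 2\log(1+k/\eta)+2\log(1+s/\eta)\big\}.
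\end{equation}
Jensen's inequality and \eqref{eq:small} show that the range $\eta\le2$
contributes at most $C\log^2t$.

Let $\eta\ge2$. By Lemma~\ref{lem:moments}, $\E_{\kappa,s}Y=0$ and
\begin{equation}\label{eq:key}
\int_0^t\E_{\kappa,s}|Y|^2\,\frac{\dd s}s
=\frac1\eta\int_0^t\frac{|\Im G|}{|1+sG|^2}\dd s
=\frac{|\arg(1+tG)|}\eta\le\frac{\min(\pi,t/\eta)}\eta.
\end{equation}
This is the step at which all dependence on the diagram disappears. The integral
of \eqref{eq:key} over $\eta\ge2$ is at most $C\log t$. Considering separately
$|Y|\le\frac12$ and $|Y|>\frac12$, and using \eqref{eq:Psi}, we get
\begin{align*}
|\Re\Psi-\Re Y|&\le2|Y|^2+|\Psi|\,\one_{|Y|>1/2}\\
&\le C|Y|^2\log t+|\Psi|\,\one_{|Y|>1/2}\,\one_{k>\lceil t^2\rceil}.
\end{align*}
The first term thus contributes at most $C\log^2t$ to \eqref{eq:goal}. If the
second term is nonzero, then $k\ge s$ and $|\Psi|>\frac14$, so $\eta<8k$. Its
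integral over $\eta$ is therefore at most
$\int_0^{8k}4\log(1+k/\eta)\dd\eta\le Ck$. Finally,
\[ \int_0^t\E_{\kappa,s}\big[k\,\one_{k>\lceil t^2\rceil}\big]\frac{\dd s}s
=\int_0^t\Pro_{\kappa,s}\big(k\ge\lceil t^2\rceil\big)\dd s\le1 \]
by Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:laplace}}

\subsection{Stability of the dilogarithmic transform}

\begin{lemma}\label{lem:stab}
Let $\mu,\tilde\mu$ be probability measures such that the principal logarithms
of $\G_\mu(u+\ii\eta)$ and $\G_{\tilde\mu}(u+\ii\eta)$ differ by at most
$8/\eta$ for all $\eta\ge2$. Then for all $t\in\R$
\[ |\Lambda_{\mu,u}(t)-\Lambda_{\tilde\mu,u}(t)|\le C\log^2(2+|t|). \]
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda2} and \eqref{eq:sym} we may assume that $t\ge2$. For each of
the two measures, the range $\eta\le2$ contributes at most $C\log^2t$ to
\eqref{eq:Lambda}, by \eqref{eq:Phi}, \eqref{eq:shift} and \eqref{eq:small}.

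For $\eta\ge2$, the difference of the two dilogarithms is, up to sign, the
integral of $\log(1+e^w)$ along the segment from $\log(t\G_\mu)$ to
$\log(t\G_{\tilde\mu})$. This segment has length at most $8/\eta$, and on it
$-\pi<\Im w<0$ and $|e^w|\le t/\eta$. If $\eta\ge2t$, the integral is at most
$16t/\eta^2$. If $2\le\eta\le2t$, we use
\[ |\log(1+e^w)|\le C\Big(\log t+\log^+\frac1{|w+\ii\pi|}\Big), \]
which bounds the integral by $C(\log t+\log\eta)/\eta$. Integration over $\eta$
completes the proof.
\end{proof}

\subsection{Positive correlations}

The diagrams $\rho$ in the support of $\Pro_{\kappa,s}$ form a distributive
lattice under union and intersection. In the product formula \eqref{eq:hook},
each $\log(l_i-l_j)$ is a supermodular function of $(l_i,l_j)$, and each of the
other factors depends on a single row. Hence
\[ \Pro_{\kappa,s}(\rho\cup\tilde\rho)\,\Pro_{\kappa,s}(\rho\cap\tilde\rho)
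\ge\Pro_{\kappa,s}(\rho)\,\Pro_{\kappa,s}(\tilde\rho). \]
This property of the hook product was observed by Bj\"orner \cite{Bjo}. By the
FKG inequality \cite{FKG}, conditioning on an increasing event can only raise
the mean of an increasing function, and conditioning on a decreasing event can
only lower it. (One applies the inequality to the diagrams with at most $N$ rows
and lets $N\to\infty$.)

\subsection{Conclusion of the proof}

The claim is trivial for $|t|\le2$. By \eqref{eq:sym} and \eqref{eq:transpose}
we may assume that $t\ge2$. Let $r$ be the row with $\nu_r-r=x$, and let $\nu^-$
be the diagram $\nu$ with one box removed from each of the rows $1,\dots,r$.

For $\kappa\in\{\nu,\nu^-\}$ let $J$ be the number of boxes of the random strip
in the rows $r+1,r+2,\dots$. It is an increasing function of $\rho$. These boxes
have $u$-coordinates at most $x-1$, and the other boxes of the strip have
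$u$-coordinates at least $x$. So $J=\int_{-\infty}^{x-1}d(y)\dd y$ in both
cases. By \eqref{eq:vert},
\begin{align*}
s\,\partial_s\log\tau_{\nu,x}(s)
&=\E_{\nu,s}\big[J\bigm|\text{none of the rows $1,\dots,r$ gets a box}\big]\\
&=\E_{\nu^-,s}\big[J\bigm|\text{each of the rows $1,\dots,r$ gets a box}\big].
\end{align*}
The first condition is decreasing and the second is increasing, so
\[ \E_{\nu^-,s}J\le s\,\partial_s\log\tau_{\nu,x}(s)\le\E_{\nu,s}J. \]
We divide by $s$, integrate, and apply Proposition~\ref{prop:mean}:
\[ \Lambda_{\nu^-,x-1}(t)-C\log^2t\le\log\tau_{\nu,x}(t)\le\Lambda_{\nu,x-1}(t)+C\log^2t. \]

By \eqref{eq:G}, we have
$\G_{\nu^-}(\zeta)/\G_\nu(\zeta)=\prod_{i\le r}\big(1-(\zeta-b_i)^{-2}\big)$,
where the $b_i=\nu_i-i$ are distinct integers. At $\zeta=x-1+\ii\eta$ with
$\eta\ge2$, the sum of the logarithms of these factors has absolute value at
most
\[ 2\sum_{j\in\mathbb Z}\frac1{j^2+\eta^2}\le\frac8\eta. \]
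By continuity from $\eta=\infty$, this sum is the difference of the principal
logarithms of the two Cauchy transforms. Lemma~\ref{lem:stab} therefore allows
us to replace $\nu^-$ by $\nu$ in the lower bound. Finally, by
\eqref{eq:Lambda2},
\[ 0\le\Lambda_{\nu,x}(t)-\Lambda_{\nu,x-1}(t)\le\int_0^t\min(s,1)\frac{\dd s}s=1+\log t. \]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:last}

Let $f$ be the density \eqref{eq:f}, and put
\[ K=\log\tau_{\nu,x},\qquad K^*(z)=\sup_t\big(tz-K(t)\big),\qquad
\delta=\min(z,1-z),\qquad t_0=\frac{n+1}\delta. \]
Note that $t_0\ge2$. We compare both $-\log f(z)$ and $I_{\lambda,x}(z)$ with
$K^*(z)$.

\subsection{The optimal tilt}

The derivative $K'(t)$ is the mean of the density $f_t(y)=e^{ty-K(t)}f(y)$ on
$[0,1]$. By \eqref{eq:Bern}, $yf'(y)\le nf(y)$, and so
\[ 0\le\int_0^1\big(yf_t(y)\big)'\dd y\le1+n+tK'(t). \]
Thus $K'(-t)\le(n+1)/t$ for $t>0$, and symmetrically $1-K'(t)\le(n+1)/t$. It
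follows that $K'(t_*)=z$ for some $|t_*|\le t_0$, and that
\begin{equation}\label{eq:decay}
tz-K(t)\le K^*(z)-\frac{\max(|t|-2t_0,\,0)}{2t_0}\qquad\text{for all }t\in\R.
\end{equation}
Indeed, for $|t|\ge2t_0$ the left-hand side decreases in $|t|$ at a rate of at
least $\delta/2\ge1/(2t_0)$.

\subsection{The density}

The density $g=f_{t_*}$ has mean $z$, and $\log f(z)=\log g(z)-K^*(z)$. By
Theorem~\ref{thm:law} it is log-concave. Two applications of Jensen's inequality
give
\[ \log g(z)\ge\int_0^1g\log g\ge0. \]
On the interval $|y-z|\le1/(2t_0)$, which is contained in
$[\delta/2,1-\delta/2]$, formula \eqref{eq:Bern} gives
$|g'/g|\le2n/\delta+t_0\le3t_0$. As $g$ has integral $1$, this forces
$g(z)\le e^{3/2}t_0$. Hence
\begin{equation}\label{eq:dens}
0\le\log f(z)+K^*(z)\le\tfrac32+\log t_0.
\end{equation}

\subsection{The Legendre transform}

By \eqref{eq:G}, we have
$\G_\lambda(x+\ii\eta)=(1+\eta^{-2})\,\G_\nu(x+\ii\eta)$. So
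Theorem~\ref{thm:laplace} and Lemma~\ref{lem:stab} yield
\[ |K(t)-\Lambda_{\lambda,x}(t)|\le C\log^2(2+|t|)\qquad\text{for all }t\in\R. \]
Taking $t=t_*$ gives $I_{\lambda,x}(z)\ge K^*(z)-C\log^2t_0$. In the other
direction, \eqref{eq:decay} gives
\begin{align*}
I_{\lambda,x}(z)&\le K^*(z)+\sup_{t\in\R}
\left(C\log^2(2+|t|)-\frac{\max(|t|-2t_0,\,0)}{2t_0}\right)\\
&\le K^*(z)+C\log^2t_0.
\end{align*}
Together with \eqref{eq:dens}, this proves the theorem. \qed

\end{document}
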